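# $S_4$-symmetries of simple Lie algebras are twisted structurable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque and Okubo exhibited two actions of the symmetric group of degree 4 on the Tits construction whose coordinate algebras are structurable. They also showed that an action with unital coordinate algebra comes from a short $SO_3$-structure. We remove the unitality hypothesis for all simple Lie algebras of classical type in characteristic $\neq 2,3$. Apart from one explicit family in type $D_4$, every faithful action becomes, over an extension of odd degree, the product of a short $SO_3$-structure and a commuting action of the symmetric group of degree 3. In types $F_4,E_6,E_8$ over an algebraically closed field, every faithful action is therefore a twist of one of the two Elduque–Okubo actions. We also treat the alternating group and the superalgebras $G(3)$ and $F(4)$, and give a criterion for the coordinate algebra to be structurable.

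## 1. Introduction

Throughout, $k$ is a field of characteristic $\ne2,3$, and $\mathfrak g$ is a simple Lie algebra *of classical type*. This means that $\mathfrak g\otimes\bar k$ is a Chevalley algebra of one of the types $A_n,\dots,G_2$, modulo its centre. The class contains the exceptional Lie algebras of the Tits construction, and all finite-dimensional central simple Lie algebras in characteristic $0$.

Put $G=\operatorname{Aut}(\mathfrak g)$. Then $G^\circ$ is adjoint simple, $\mathfrak g=[\operatorname{Lie}G^\circ,\operatorname{Lie}G^\circ]$, and over $\bar k$ the quotient $G/G^\circ$ is the group of diagram automorphisms [St61]. Elements of $G^\circ$ are called *inner*.

Let $\Gamma$ be the symmetric group $\mathfrak S_4$ or the alternating group $\mathfrak A_4$. As in [EO08], put
$$\tau_1=(12)(34),\quad \tau_2=(23)(14),\quad \varphi=(123),\quad \tau=(12),\quad V=\langle\tau_1,\tau_2\rangle .$$
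An action $\alpha:\Gamma\to G(k)$ is faithful exactly when it is nontrivial on $V$. Its *coordinate algebra* is the space
$$\mathcal C(\alpha)=\{x\in\mathfrak g:\ \tau_1x=x,\ \tau_2x=-x\}.$$
For $\mathfrak A_4$ the product is $x*y=[\varphi x,\varphi^2y]$. For $\mathfrak S_4$ one uses the involution $\bar x=-\tau x$ and the product $xy=\overline{x*y}$.

View $\mathfrak S_4$ as the rotation group of the cube inside $SO_3=SO(x^2+y^2+z^2)$. A nontrivial homomorphism $\rho:SO_3\to G$ is *short* if $\mathfrak g$ is a direct sum of copies of the trivial module, the vector module $W$, and the module $W_5$ of traceless symmetric matrices. Write $B_\rho=\mathcal C(\rho|_{\mathfrak S_4})$.

### Known results

Coordinate algebras of $\mathfrak A_4$- and $\mathfrak S_4$-actions are Okubo's normal symmetric triality algebras and normal Lie related triple algebras. The unital algebras of the second kind are exactly Allison's structurable algebras [EO07, Theorem 2.9]. Elduque and Okubo [EO08] proved the following.

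* **Theorems 4.4 and 6.4.** Let $\mathbb O$ be the split Cayley algebra, $\hat C$ a unital composition algebra, and $J=H_3(\hat C)$. The Tits algebra $\mathcal T(\mathbb O,J)$ has two $\mathfrak S_4$-actions with structurable coordinate algebras, namely $\mathcal A(J)=\left(\begin{smallmatrix}k&J\\J&k\end{smallmatrix}\right)$ and $\mathbb O\otimes\hat C$.
* **Theorem 7.5.** A Lie algebra has an $\mathfrak S_4$-action with unital coordinate algebra if and only if it has a subalgebra $\mathfrak{so}_3$ under which it is a sum of copies of $k$, $W$ and $W_5$.

Benkart and Elduque [BE] extended the first action to Lie algebras with a prescribed $\mathfrak{sl}_3$-decomposition. Vinberg [Vi] classified short homomorphisms in characteristic $0$.

Among non-unital coordinate algebras, symmetric composition algebras are well understood. After an extension of degree $1$ or $3$ they are twists of unital composition algebras [Pe, EP]. This is the model for Theorem 1.

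Over $\mathbb C$, homomorphisms of polyhedral groups have been listed for $G_2$ [KLO] and $E_8$ [FR]. Jin and Wang [JW] study homomorphisms of binary polyhedral groups into connected reductive groups and prove a reciprocity law for their number. Klein four-groups of automorphisms of compact simple Lie algebras are classified in [HY].

### New results

Let $B$ be an algebra with involution and $\sigma:\Gamma/V\to\operatorname{Aut}(B,\bar{\ })$ a homomorphism. Put $u=\sigma(\varphi)$ and, if $\Gamma=\mathfrak S_4$, put $v=\sigma(\tau)$. The *twist* $B^\sigma$ is the space $B$ with the following operations:

* for $\mathfrak S_4$, the product $v\big(u(x)\,u^2(y)\big)$ and the involution $x\mapsto v(\bar x)$;
* for $\mathfrak A_4$, the product $\overline{u(x)\,u^2(y)}$.

Call $\alpha$ *sporadic* if $\mathfrak g$ has type $D_4$, $\alpha(\varphi)$ is not inner, and $\dim\mathcal C(\alpha)=6$.

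**Theorem 1.** *Let $\alpha$ be a faithful, non-sporadic action of $\Gamma$ on $\mathfrak g$. Over some finite extension $k'/k$ there are a short $\rho:SO_3\to G$ and a homomorphism $\sigma:\Gamma/V\to G(k')$, with commuting images, such that*
$$\alpha(\gamma)=\rho(\gamma)\sigma(\gamma)\qquad(\gamma\in\Gamma).\tag{1}$$
*Hence $\mathcal C(\alpha)\otimes k'=B_\rho^\sigma$ is a twist of a simple structurable algebra.*

*The degree $[k':k]$ can be taken odd if $\Gamma=\mathfrak S_4$. It can also be taken odd if $\alpha(\varphi)$ is inner, which is automatic outside type $D_4$.*

*Conversely, for every short $\rho$, every twist of $B_\rho$ comes from an action of the form (1).*

In particular, $\mathfrak S_4$-actions over $\mathbb R$ need no extension. Over general fields an extension can be necessary (§8). The sporadic actions exist and are never of the form (1). We determine them over $\bar k$ in §5.

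**Theorem 2.** *Let $k$ be algebraically closed and $\mathfrak g=\mathcal T(\mathbb O,H_3(\hat C))$. Every faithful action of $\Gamma$ on $\mathfrak g$ has the form (1), with $B_\rho$ in the following table. Dimensions are given in parentheses.*

| $\mathfrak g$ | $B_\rho$ |
|---|---|
| $F_4$ | $\mathcal A(J)$ (14), $\mathbb O\otimes\hat C$ (8) |
| $E_6$ | $\mathcal A(J)$ (20), $\mathbb O\otimes\hat C$ (16) |
| $E_7$ | $\mathcal A(J)$ (32), $\mathbb O\otimes\hat C$ (32), the Albert algebra (27), Smirnov's algebra (35) |
| $E_8$ | $\mathcal A(J)$ (56), $\mathbb O\otimes\hat C$ (64) |

*The coordinate algebras of faithful actions are exactly the twists of these algebras.*

**Theorem 3.** *Let $\mathfrak g$ not be of type $G_2$, and let $\alpha$ be a faithful action of $\mathfrak S_4$. Then $\mathcal C(\alpha)$ is structurable if and only if the following three conditions hold:*

1. *$\alpha(\mathfrak S_4)$ consists of inner automorphisms;*
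2. *the sign representation does not occur in $\mathfrak g$;*
3. *$\dim\mathfrak g^{(12)}=\dim\mathfrak g^{(12)(34)}$.*

*The statement fails in type $G_2$.*

To my knowledge, these theorems are new also over $\mathbb C$. Some hypothesis on $\mathfrak g$ is needed in Theorem 1, since every Lie algebra occurs as a coordinate algebra [EO07, §3]. We do not determine when two pairs $(\rho,\sigma)$ give conjugate actions.

The proof passes to the centralizer of a maximal torus of the centralizer of $\mathfrak A_4$. This device comes from Bala–Carter theory and is also used in [JW]. Outside type $G_2$, and when $\varphi$ is inner, the resulting Levi subgroup has only factors of types $A_1$ and $A_2$. It contains an odd number of suitable copies of $SO_3$, and a root-system estimate shows that all of them are short.

## 2. Preliminaries

Over $\bar k$, let $q:SL_2\to SO_3$ be the double cover. Put $\tilde{\mathfrak A}=q^{-1}(\mathfrak A_4)$ and $Q=q^{-1}(V)$, so that $Q$ is the quaternion group. We use the following standard facts over $\bar k$.

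**(F1)** Let a finite group $F$, of order invertible in $k$, act on a connected reductive group $H$. Then $(H^F)^\circ$ is reductive, with Lie algebra $(\operatorname{Lie}H)^F$ [CGP, A.8.10, A.8.12]. If $F$ is cyclic and $H^F$ is finite, then $H$ is a torus [St68, 10.12].

**(F2)** (Cartan's inequality.) For an element of order $2$ in a semisimple group $H$, the $(-1)$-eigenspace on $\operatorname{Lie}H$ has dimension at most $\frac12(\dim H+\operatorname{rk}H)$. This is a count of roots, so it is independent of the characteristic $\neq2$.

**(F3)** An outer automorphism of order $3$ of $\mathfrak{so}_8$ has a fixed algebra of dimension $8$ or $14$ (see [CKT]).

**(F4)** Central extensions of $\tilde{\mathfrak A}$ by $\{\pm1\}$ or $\bar k^\times$ split. The irreducible $\tilde{\mathfrak A}$-modules are:

* three characters and $W$, on which $-1$ acts trivially;
* the three twists of $\bar k^2$ by characters, on which $-1$ acts as $-1$.

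The self-dual ones are the trivial module, $W$ and $\bar k^2$.

**(F5)** A rational $SL_2$-module with weights in $\{0,\pm2,\pm4\}$ is a direct sum of copies of $\bar k$, $W$ and $W_5$. Indeed, the Weyl modules of highest weights $0,2,4$ are simple, so there are no extensions between them [Ja, II.2.12–14].

We also use the following form of [EO08, Theorem 7.5].

**(EO)** *For short $\rho$, the algebra $B_\rho$ is structurable, and its unit $e$, together with $\varphi e$ and $\varphi^2e$, spans $d\rho(\mathfrak{so}_3)$. Every faithful $\mathfrak S_4$-action on $\mathfrak g$ with unital coordinate algebra is the restriction of a short $\rho$.*

This is what the proof in [EO08] gives. The maps in its Lemma 7.4, which describe the bracket, are $SO_3$-equivariant, so $SO_3$ acts by automorphisms. Under the module isomorphisms constructed there, this action agrees with the given one on the nontrivial eigenspaces of $V$. Those eigenspaces generate a nonzero ideal, hence all of $\mathfrak g$.

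The modules $k,W,W_5$ are absolutely simple and pairwise non-isomorphic over $\mathfrak{so}_3$. So an automorphism fixing $d\rho(\mathfrak{so}_3)$ pointwise commutes with a short $\rho$.

## 3. Two lemmas

In this section $k=\bar k$.

**Lemma 4.** *Let $H$ be an adjoint simple group, and let $\mathfrak A_4\to H$ be a homomorphism with finite centralizer. Then it is injective, and $H$ has type $A_1$, $A_2$ or $G_2$.*

*Proof.* The element $\varphi$ has finitely many fixed points on $Z_H(V)^\circ$. By (F1), this group is a torus, of dimension $t\le r=\operatorname{rk}H$. In particular $V$ acts nontrivially, so the homomorphism is injective.

The three nontrivial eigenspaces of $V$ on $\operatorname{Lie}H$ are permuted by $\varphi$, so they have a common dimension $n$. Thus $\dim H=t+3n$. Applying (F2) to $\tau_1$ gives $4n\le t+3n+r$. Hence $n\le2r$ and $\dim H\le7r$. This excludes $F_4,E_6,E_7,E_8$.

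If $H$ is classical with natural module $E$, use (F4) to lift the homomorphism to a representation of $\tilde{\mathfrak A}$ on $E$, preserving the bilinear form if there is one. The element $-1$ acts by a scalar. For $H=PGL(E)$, finiteness of the centralizer forces $E$ to be irreducible, so $\dim E\le3$.

In the orthogonal and symplectic cases, $E$ has no nonzero totally isotropic submodule $N$. Otherwise $E=(N\oplus N^*)\perp E_0$ as a module, and a one-dimensional torus centralizes the image. A non-self-dual irreducible submodule is totally isotropic. A repeated self-dual constituent also gives a totally isotropic submodule, since its multiplicity space has an isotropic vector. So $E$ is a sum of distinct self-dual irreducibles with the same central character. By (F4), $\dim E\le4$. This excludes $B_n$ $(n\ge2)$, $C_n$ $(n\ge3)$ and $D_n$ $(n\ge4)$. ∎

**Lemma 5.** *Let $\Phi_L$ be a Levi subsystem of a reduced root system $\Phi$, all of whose components have type $A_1$ or $A_2$. Let $h$ be the sum of its positive coroots. Then $|\langle\beta,h\rangle|\le5$ for all $\beta\in\Phi$.*

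*Proof.* Let $\Delta$ be the base of $\Phi_L$. Then $h=\sum_{\delta\in\Delta}c_\delta\delta^\vee$, where $c_\delta=1$ on components $A_1$ and $c_\delta=2$ on components $A_2$. Also $\langle\delta,h\rangle=2$ for $\delta\in\Delta$. On $\Phi_L$ the values of $h$ lie in $[-4,4]$.

Choose $\beta\in\Phi\setminus\Phi_L$ with $\langle\beta,h\rangle$ minimal, and put $m_\delta=-\langle\beta,\delta^\vee\rangle$. Comparing $\beta$ with $s_\delta\beta$ shows that $m_\delta\ge0$. Since $\Phi_L$ is a Levi subsystem, $\beta$ is not in the span of $\Delta$. So $\Delta\cup\{\beta\}$ is linearly independent with pairwise nonpositive inner products, and it has a Dynkin diagram of finite type.

Such a diagram has no cycles, and at most three edges, counted with multiplicity, meet any vertex. Therefore $\beta$ has at most one neighbour in each component of $\Delta$, and
$$\sum_\delta m_\delta\le\sum_\delta\langle\beta,\delta^\vee\rangle\langle\delta,\beta^\vee\rangle\le3,\qquad -\langle\beta,h\rangle=\sum_\delta c_\delta m_\delta\le6.\tag{2}$$

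Suppose the last sum equals $6$. Then $\sum m_\delta=3$, and every neighbour $\delta$ of $\beta$ lies in a component $A_2$ and satisfies $\langle\delta,\beta^\vee\rangle=-1$. Thus $|\beta|^2=m_\delta|\delta|^2$ for each neighbour.

A fundamental weight of the component containing $\delta$ has squared length $|\delta|^2/3$. So the orthogonal projection of $\beta$ to the span of $\Delta$ has squared length
$$\sum_\delta m_\delta^2|\delta|^2/3=|\beta|^2\sum_\delta m_\delta/3=|\beta|^2 .$$
This puts $\beta$ in that span, a contradiction. Hence the minimum is at least $-5$. The symmetry $\beta\mapsto-\beta$ finishes the proof. ∎

## 4. Proof of Theorem 1

Fix a faithful action $\alpha$. A *core* for $\alpha$ is a connected semisimple subgroup $K\subset G^\circ_{\bar k}$ with the following properties.

* **(C1)** $K$ contains $\alpha(V)$ and is normalized by $\alpha(\Gamma)$.
* **(C2)** Each simple factor of $K$ has type $A_1$ or $A_2$ and is normalized by $\alpha(\mathfrak A_4)$, which acts faithfully on it.
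* **(C3)** The sum $h$ of the positive coroots of $K$ has all its weights on $\mathfrak g$ in $[-5,5]$.

Write $K_{\rm ad}=\prod_iPGL_{n_i}$ with $n_i\in\{2,3\}$. Let $Y(K)$ be the set of homomorphisms $\rho:SO_3\to K$ such that

* each component $SO_3\to PGL_{n_i}$ is a closed embedding, and
* $\rho(\gamma)$ and $\alpha(\gamma)$ induce the same automorphism of $K$ for every $\gamma\in\mathfrak A_4$.

The group $\Gamma$ acts on $Y(K)$ by
$$(\gamma\cdot\rho)(x)=\alpha(\gamma)\,\rho(\gamma^{-1}x\gamma)\,\alpha(\gamma)^{-1}.$$

**Proposition 6.** *Let $K$ be a core. Every $\rho\in Y(K)$ is short and agrees with $\alpha$ on $V$. The fixed set $Y(K)^\Gamma$ is finite of odd cardinality.*

*Proof.* Since $\mathfrak A_4$ has no subgroup of index $2$, it acts on each factor by inner automorphisms. This gives embeddings $a_i:\mathfrak A_4\to PGL_{n_i}$.

For $n=2,3$, the closed embeddings $SO_3\to PGL_n$ form one conjugacy class, given by the $SL_2$-module $\bar k^2$ or $W$. Their centralizers are trivial by Schur's lemma. By (F4), $a_i$ lifts to an irreducible representation of $\tilde{\mathfrak A}$ and is the restriction of such an embedding.

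The embeddings extending $a_i$ are therefore in bijection with the centralizer of $a_i$ in $PGL_{n_i}$. By Schur's lemma, taking commutators embeds this centralizer in $\operatorname{Hom}(\tilde{\mathfrak A},\bar k^\times)\cong\mathbb Z/3$. So there is an odd number of homomorphisms $r:SO_3\to K_{\rm ad}$ whose components are closed embeddings extending the $a_i$.

For each such $r$, the map $r\circ q$ lifts uniquely to $\tilde r:SL_2\to K$. By (C1), the formula
$$c(x)=\tilde r(x)^{-1}\alpha(q(x))\qquad(x\in Q)$$
defines a homomorphism from $Q$ to the centre of $K$. Let $\tilde\varphi$ be a lift of $\varphi$. Conjugation by $\alpha(\varphi)$ and by $\tilde r(\tilde\varphi)$ agree on $K$, so $c(\tilde\varphi x\tilde\varphi^{-1})=c(x)$. The commutators $[\tilde\varphi,x]$ generate $Q$, and hence $c=1$.

In particular $\tilde r(-1)=1$. Thus $\tilde r=\rho\circ q$ with $\rho\in Y(K)$ and $\rho|_V=\alpha|_V$. Every element of $Y(K)$ arises in this way from a unique $r$, so $|Y(K)|$ is odd.

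The restriction of $\tilde r$ to the diagonal torus is conjugate to $h$. Its weights on $\mathfrak g$ lie in $[-5,5]$ by (C3), and they are even because $\tilde r(-1)=1$. By (F5), $\rho$ is short.

Finally, $\mathfrak A_4$ acts trivially on $Y(K)$ by the definition of $Y(K)$. So $\Gamma$ acts through a group of order at most $2$, and its fixed set has odd cardinality. ∎

**Proposition 7.** *Let $k$ be perfect and $\alpha$ non-sporadic. There is a nonempty finite set of cores that is stable under $\operatorname{Gal}(\bar k/k)$. It can be chosen of odd cardinality if $\Gamma=\mathfrak S_4$ or $\alpha(\varphi)$ is inner.*

*Proof.* **Case 1: $\alpha(\varphi)$ is inner and $\mathfrak g$ is not of type $G_2$.**

The conjugates of $\varphi$ generate $\mathfrak A_4$, so $\alpha(\mathfrak A_4)\subset G^\circ$. The group $M=Z_G(\alpha(\mathfrak A_4))^\circ$ is reductive and defined over $k$.

We claim that $M$ has a $\Gamma$-stable maximal torus $T$ defined over $k$. For $\Gamma=\mathfrak A_4$, any maximal $k$-torus will do. For $\Gamma=\mathfrak S_4$, take a maximal $k$-torus $T_0$ of $(M^\tau)^\circ$ and put $T=Z_M(T_0)$. Then $(T^\tau)^\circ=T_0$ is central in $T$, so $\tau$ has finitely many fixed points on $[T,T]$. By (F1), $[T,T]=1$. This proves the claim.

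Put
$$L=Z_{G^\circ}(T),\qquad K=[L,L].$$
Then $L$ is a Levi subgroup over $\bar k$, and it contains $\alpha(\mathfrak A_4)$. The group $K$ is defined over $k$ and is $\Gamma$-stable. It contains $\alpha(V)$ because $V=[\mathfrak A_4,\mathfrak A_4]$. This is (C1).

We have $Z_L(\alpha(\mathfrak A_4))^\circ=Z_M(T)=T$, and $T\cap K$ is finite. So $\mathfrak A_4$ has finitely many fixed points on each simple factor of $K$. The same holds on its adjoint quotient, because the centre is finite. By Lemma 4, the action on each factor is faithful, and each factor has type $A_1$, $A_2$ or $G_2$. The diagram $G_2$ is not a subdiagram of any other connected Dynkin diagram, so (C2) holds. Lemma 5 gives (C3). Take the set $\{K\}$.

**Case 2: $\mathfrak g$ has type $G_2$.**

Here $G$ is simply connected, so centralizers of semisimple elements are connected [St68, 8.1]. Therefore $\alpha(V)$ lies in a maximal torus $S$, and it equals the $2$-torsion of $S$. No root is divisible by $2$ in the root lattice. Hence $S=Z_G(\alpha(V))^\circ$, so $S$ is $\Gamma$-stable and defined over $k$.

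Let $K\cong SL_3$ be generated by the long root subgroups for $S$. It is $\Gamma$-stable, is defined over $k$, and contains $S$. Its centre has order $3$, so $V$, and hence $\mathfrak A_4$, acts faithfully on it. Finally, $h$ is twice the coroot of a long root, so its weights lie in $[-4,4]$. Take the set $\{K\}$.

**Case 3: $\alpha(\varphi)$ is not inner.**

Then $\mathfrak g$ has type $D_4$. Every homomorphism $\mathfrak A_4\to\mathfrak S_3$ kills $V$, so $\alpha(V)\subset G^\circ_{\bar k}=PSO_8$. An involution of $PSO_8$ lifts to an element $x\in SO_8$ of one of three kinds.

| lift $x$ | dimension of the fixed algebra |
|---|---|
| $x^2=-1$ | 16 |
| $x^2=1$, eigenspaces of dimensions $2,6$ | 16 |
| $x^2=1$, eigenspaces of dimensions $4,4$ | 12 |

We have $\dim\mathfrak g^{\tau_1}=28-2\dim\mathcal C(\alpha)$, and $\alpha$ is not sporadic. So all three involutions of $\alpha(V)$ are of the last kind. Their lifts square to $1$, so they commute. They are traceless, so they split $\bar k^8$ into four orthogonal planes.

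Thus $S=Z_G(\alpha(V))^\circ$ is a maximal torus containing $\alpha(V)$. It is $\Gamma$-stable and defined over $k$. The nontrivial characters of $V$ divide the roots into three classes $\Phi_0,\Phi_1,\Phi_2$, where $\Phi_0$ corresponds to $\mathcal C(\alpha)$. Each class has the form $\{\pm\varepsilon_a\pm\varepsilon_b,\ \pm\varepsilon_c\pm\varepsilon_d\}$ with $\{a,b,c,d\}=\{1,2,3,4\}$.

Write $\Phi_0=\{\pm b_1,\dots,\pm b_4\}$ with the $b_i$ orthogonal. The other sixteen roots are $\frac12(\pm b_1\pm b_2\pm b_3\pm b_4)$. Changing one sign adds a root of $\Phi_0$, so the parity of the number of minus signs distinguishes $\Phi_1$ from $\Phi_2$.

Since $\varphi$ permutes the three classes cyclically,
$$\dim\mathfrak g^\varphi=8+\dim(\operatorname{Lie}S)^\varphi\le12.$$
By (F3), $(\operatorname{Lie}S)^\varphi=0$. Hence $1+\varphi+\varphi^2=0$ on the characters of $S$. For each $i$, the set $\{\pm b_i,\pm\varphi b_i,\pm\varphi^2b_i\}$ is therefore a subsystem of type $A_2$. Let $K_i$ be the corresponding subgroup. It is normalized by $\alpha(\mathfrak A_4)$.

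Comparing the actions on root spaces gives $\alpha(\tau_1)=b_i^\vee(-1)$, so $\alpha(V)\subset K_i$. Conditions (C2) and (C3) follow as in Case 2. For $\Gamma=\mathfrak A_4$, take the set $\{K_1,\dots,K_4\}$.

For $\Gamma=\mathfrak S_4$, the involution $\tau$ preserves $\Phi_0$ and exchanges $\Phi_1$ and $\Phi_2$. So it acts on the $b_i$ as a signed permutation with an odd number of minus signs. Each $2$-cycle of a signed involution contributes an even number of minus signs. Hence the number of indices $i$ with $\tau b_i=-b_i$ is odd. For these indices $K_i$ is $\tau$-stable, because $\tau\varphi=\varphi^2\tau$. These $K_i$ form the required Galois-stable set. ∎

**Proof of Theorem 1.** Finite purely inseparable extensions have odd degree, so we may assume that $k$ is perfect.

The Galois group acts on the disjoint union of the sets $Y(K)^\Gamma$, where $K$ runs over the set in Proposition 7. By Proposition 6 this union is finite and nonempty. In the stated cases its cardinality is odd, so it has an orbit of odd length. A point $\rho$ of an orbit is defined over the fixed field $k'$ of its stabilizer, and $[k':k]$ is the length of the orbit.

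Since $\rho$ is $\Gamma$-fixed, $\sigma(\gamma)=\rho(\gamma)^{-1}\alpha(\gamma)$ centralizes $\rho(SO_3)$. Therefore $\sigma$ is a homomorphism. It is trivial on $V$ by Proposition 6. This proves (1).

The spaces $\mathcal C(\alpha)\otimes k'$ and $B_\rho$ coincide, and $\sigma$ acts on $B_\rho$ by automorphisms. With $u=\sigma(\varphi)$ and $v=\sigma(\tau)$,
$$[\alpha(\varphi)x,\alpha(\varphi)^2y]=\overline{u(x)\,u^2(y)},\qquad -\alpha(\tau)x=v(\bar x),$$
where the right sides are computed in $B_\rho$. So the coordinate algebra is $B_\rho^\sigma$. The algebra $B_\rho$ is simple as an algebra with involution by [EO07, Theorem 2.10].

For the converse, simplicity implies that $\mathfrak g$ is generated by the nontrivial eigenspaces of $V$, and that $\mathfrak g^V$ acts faithfully on their sum. So $\mathfrak g$ is the Lie algebra constructed functorially from $(B_\rho,\bar{\ })$ in [EO07, Theorem 2.6 and Example 3.1]. Every automorphism of $(B_\rho,\bar{\ })$ thus extends uniquely to an automorphism of $\mathfrak g$ commuting with $\rho(\mathfrak S_4)$. The extension fixes $e,\varphi e,\varphi^2e$, so it commutes with $\rho$. Hence (1) defines an action for every $\sigma:\Gamma/V\to\operatorname{Aut}(B_\rho,\bar{\ })$. ∎

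## 5. The sporadic actions

Let $k=\bar k$ and $\mathfrak g=\mathfrak{so}_8$. Let $\Sigma\cong\mathfrak S_3$ be the group of graph automorphisms, whose fixed group is $G_2$. Let $H\cong SL_3$ be the long root subgroup of $G_2$, with natural module $E$. Put $D=N_{G_2}(H)=H.2$.

Let $U$ be the two-dimensional irreducible $\Sigma$-module. The standard decomposition $\mathfrak g=\mathfrak g_2\oplus(k^7\otimes U)$ restricts to $H\times\Sigma$ as
$$\mathfrak g=\mathfrak{sl}_3\oplus U\oplus\big((E\oplus E^*)\otimes(k\oplus U)\big).$$
The group $H$ is the derived group of a Levi subgroup of $G^\circ$. So $S=Z_G(H)^\circ$ is a two-dimensional torus, with Lie algebra $U$.

Let $\chi_0,\chi_1,\chi_2$ be the weights of $S$ on the multiplicity space of $E$. The weights for $E^*$ are the $-\chi_i$. The $\chi_i$ generate the character group of $S$, so $\Sigma$ permutes them faithfully and their sum is $0$. They therefore restrict to the three nontrivial characters of the $2$-torsion subgroup $V_0\subset S$.

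The group $V_0\Sigma\cong\mathfrak S_4$ defines a sporadic action $\alpha_0$, with $\varphi,\tau\in\Sigma$. Its coordinate algebra is $E\oplus E^*$. The involution is $-\mathrm{id}$, because $\tau$ exchanges two weight lines of $k\oplus U$ and has trace $1$ there. The product is $H$-equivariant. It is nonzero on $E\times E$ and on $E^*\times E^*$, since suitable sums of the corresponding roots are roots. After rescaling it is
$$(x,y)(x',y')=(y\times y',\ x\times x').\tag{3}$$
Elements of $D\setminus H$ exchange $E$ and $E^*$ and commute with $\Sigma$, so they invert $S$. Thus $D$ centralizes $\alpha_0(\mathfrak S_4)$.

**Proposition 8.** *No sporadic action has the form (1). Over $\bar k$, every sporadic action is conjugate to $\gamma\mapsto\alpha_0(\gamma)\sigma(\gamma)$ for some homomorphism $\sigma:\Gamma/V\to D$. Its coordinate algebra is thus a twist of (3).*

*Proof.* There are three $G^\circ$-classes of inner involutions with a $16$-dimensional fixed algebra, one for each end node of the diagram. They are permuted cyclically by $\alpha(\varphi)$, so $\alpha(V)$ contains one involution from each class. The involutions of $V$ are conjugate in the connected group $SO_3$, so (1) is impossible.

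One involution of $\alpha(V)$ lifts to a conjugate $x$ of $\operatorname{diag}(-1,-1,1,\dots,1)$. Another lifts to an element $j$ with $j^2=-1$. They commute up to sign, hence commute because $\operatorname{tr}x\ne0$. All such pairs $(x,j)$ are conjugate under $O_8$. So we may assume that $\alpha(V)=V_0$ and, after conjugating by $\Sigma$, that $\alpha|_V=\alpha_0|_V$.

The group $N=N_G(V_0)$ normalizes $Z_G(V_0)^\circ=HS$ and permutes the six weights $\pm\chi_i$. The subgroup $D\times\Sigma$ induces all twelve symmetries of this hexagon. An element of $N$ centralizing $S$ preserves the $\chi_0$-weight space $E$, so it acts on $H$ by an inner automorphism. Modulo $H$ it then centralizes a maximal torus of $G$ contained in $HS$, so it lies in $HS$. Therefore $N=S(D\times\Sigma)$.

The coset space $N/(D\times\Sigma)$ is the quotient of $S$ by a finite group. On this two-dimensional torus, $\alpha(\varphi)$ acts by an affine map whose linear part $\ell$ has order $3$. It has $\det(1-\ell)=3$ fixed points. If $\Gamma=\mathfrak S_4$, the involution $\alpha(\tau)$ permutes these points and so fixes one.

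After conjugation by an element of $S$, the complement $\Gamma\cap\langle\varphi,\tau\rangle$ to $V$ thus maps into $D\times\Sigma$. Its $\Sigma$-component is $\alpha_0$, as the action on $V_0$ shows. Its $D$-component is the required $\sigma$. ∎

## 6. Proof of Theorem 2

By Theorem 1 it suffices to list the short $\rho$ up to conjugacy. In characteristic $0$ there are $2,2,4,2$ classes in $F_4,E_6,E_7,E_8$ [Vi]. The following argument covers every characteristic $\ne2,3$.

Given a short $\rho$, apply Case 1 of Proposition 7 to $\alpha=\rho|_{\mathfrak A_4}$. The group $M$ acts by automorphisms on $(B_\rho,*)$, where $x*y=\overline{xy}$. At the unit $e$, the map $x\mapsto x*x-x$ has differential $y\mapsto2\bar y-y$. Its eigenvalues lie in $\{1,-3\}$, so it is invertible. Hence $e$ is an isolated idempotent, and the connected group $M$ fixes it.

Thus $M$ centralizes $\rho$, and $\rho(SO_3)\subset[L,L]=K$. Each component $SO_3\to PGL_{n_i}$ is nontrivial. It is not a Frobenius twist, because the weights of $\rho$ are at most $4$. So each component is a closed embedding.

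The conjugacy class of $\rho$ is therefore determined by that of $L$. Moreover, $L$ has only factors $A_1$ and $A_2$, and all the numbers $\langle\beta,h\rangle$ are even. These conditions involve only the root system. Their solutions correspond to the even nilpotent orbits over $\mathbb C$ whose Bala–Carter labels involve only $A_1$ and $A_2$. By [CM, §8.4] they are
$$F_4:\ A_2,\ \tilde A_2;\qquad E_6,\ E_8:\ A_2,\ 2A_2;\qquad E_7:\ A_2,\ 2A_2,\ (3A_1)'',\ A_2+3A_1 .$$

By (EO), the two actions of [EO08] come from short homomorphisms. They are not conjugate: $\mathcal A(J)$ has a one-dimensional space of skew elements, while that of $\mathbb O\otimes\hat C$ has dimension at least $7$. This accounts for all classes in $F_4,E_6,E_8$, and for two classes in $E_7$.

The other two classes in $E_7$ are $(3A_1)''$ and $A_2+3A_1$. They are the known structures coordinatized by the Albert algebra (the Tits–Kantor–Koecher construction) and by Smirnov's $35$-dimensional algebra [Sm]. ∎

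## 7. Proof of Theorem 3

Suppose first that $\mathcal C(\alpha)$ is structurable. By (EO), $\alpha=\rho|_{\mathfrak S_4}$ for a short $\rho$, so $\alpha$ is inner. The sign representation does not occur in $k$, $W$ or $W_5$, as noted in [EO08, §7]. The elements $\tau$ and $\tau_1$ are conjugate in $SO_3(\bar k)$. So all three conditions hold.

Conversely, assume the three conditions. The existence of a unit is a linear condition, so we may take $k=\bar k$. We use $M,T,L,K$ from Case 1 of Proposition 7, and write $\alpha=\rho\sigma$ with $\rho\in Y(K)^{\mathfrak S_4}$.

**Step 1: $\sigma$ takes values in the centre of $L$.** The group $G^\circ$ acts trivially on $\operatorname{Lie}G^\circ/\mathfrak g$, so the sign representation does not occur in $\operatorname{Lie}G^\circ$. Hence $\tau$ acts trivially on $\operatorname{Lie}M=(\operatorname{Lie}G^\circ)^{\mathfrak A_4}$. By (F1) it acts trivially on $M$. Thus $\alpha(\mathfrak S_4)\subset L$, and so $\sigma(\mathfrak S_4)\subset L$.

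The centralizer of $\rho$ in $L/Z(L)=K_{\rm ad}$ is trivial, so $\sigma(\mathfrak S_4)\subset Z(L)$. This group is abelian, so $\sigma$ is trivial on $\mathfrak A_4$. Put $\theta=\sigma(\tau)$. We must show that $\theta=1$.

**Step 2: $\theta$ is trivial on the $SO_3$-invariants of $\mathfrak g$.** A $(-1)$-eigenvector of $\theta$ among the invariants would span a sign representation for $\alpha$.

**Step 3: $\theta$ is trivial on the $W_5$-isotypic component.** Choose a maximal torus of $L$ and positive roots so that $\rho\circ q$ restricts to $h$ on the diagonal torus. It suffices to show that $\beta(\theta)=1$ for every root $\beta$ with $\langle\beta,h\rangle=-4$. This is clear if $\beta$ is a root of $L$.

Otherwise, note that $-4$ is the lowest weight of $h$ on $\mathfrak g$. So the analysis in Lemma 5 applies to $\beta$, and the root vector of $\beta$ is a lowest weight vector for $L$. It generates an $L$-module $P$ on which $\theta$ acts by the scalar $\beta(\theta)$.

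As a module for the simply connected cover of $K$, the simple quotient of $P$ is $\bigotimes_\delta\operatorname{Sym}^{m_\delta}E_\delta$. Here $\delta$ runs over the neighbours of $\beta$, and $E_\delta$ is the natural module, or its dual, of the factor containing $\delta$. These symmetric powers are simple because $m_\delta\le3$.

Let $a$ and $b$ be the sums of the $m_\delta$ over the factors $A_1$ and $A_2$ respectively. By (2), $a+2b=4$ and $a+b\le3$. So $(a,b)$ is $(0,2)$ or $(2,1)$. As an $SL_2$-module, the simple quotient is therefore one of
$$W\otimes W,\qquad\operatorname{Sym}^2W,\qquad W\otimes k^2\otimes k^2 .$$
Each has a nonzero invariant. By complete reducibility, so does $P$. Step 2 now gives $\beta(\theta)=1$.

**Step 4: $\theta=1$.** By Steps 2 and 3, the $(-1)$-eigenspace of $\theta$ is a sum of $m$ copies of $W$. On each copy, $\alpha(\tau)=-\rho(\tau)$ fixes a plane, while $\alpha(\tau_1)=\rho(\tau_1)$ fixes a line. On the $(+1)$-eigenspace of $\theta$ these two automorphisms are conjugate. Thus
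$$m=\dim\mathfrak g^{\alpha(\tau)}-\dim\mathfrak g^{\alpha(\tau_1)}=0 .$$
So $\alpha=\rho|_{\mathfrak S_4}$, and $\mathcal C(\alpha)$ is structurable.

**Failure in type $G_2$.** Take the action of [EO08, Theorem 4.4] with $J=k$. Then $\mathfrak g=3W\oplus W_5$ and $B_\rho=\mathcal A(k)$. Twist it by $u=1$ and
$$v:\begin{pmatrix}a&x\\y&b\end{pmatrix}\mapsto\begin{pmatrix}b&y\\x&a\end{pmatrix}.$$
The map $v$ acts as $-1$ on one line of hermitian elements and on the line of skew elements. So the twist tensors one copy of $W$, and the copy of $W_5$, by the sign character.

As $\mathfrak S_4$-modules, $W_5=(W\otimes\mathrm{sgn})\oplus U$ and $U\otimes\mathrm{sgn}\cong U$. The twisted action therefore gives an isomorphic module, and it satisfies the three conditions. But a unit $f$ of the twist would satisfy $fy=v(y)$ for all $y\in\mathcal A(k)$. Taking $y=1$ gives $f=1$ and then $v=\mathrm{id}$, which is false. ∎

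## 8. Complements

**A field extension can be necessary in Theorem 1.** Let $F=k(t)$, where $t^3=a\in k$ is not a cube. Let $\mathfrak g=\mathfrak{sl}(F)\cong\mathfrak{sl}_3$. Define an action of $\mathfrak S_4$ as follows:

* $V$ acts by conjugation with the sign changes of determinant $1$ in the basis $1,t,t^2$;
* $\varphi$ acts by conjugation with the multiplication operator $m_t$;
* $\tau$ acts by $X\mapsto-X^*$, where the adjoint is taken for the trace form of $F$.

The relations hold because $m_t^3=a$, the operator $m_t$ is self-adjoint, and the trace form pairs $1$ with $1$ and $t$ with $t^2$.

Suppose (1) held over $k$. The centralizer of $\rho$ in $G$ has order at most $2$, so $\alpha(\varphi)=\rho(\varphi)$. This is a commutator in $\rho(\mathfrak S_4)\subset PGL_3(k)$, so its determinant is trivial in $k^\times/k^{\times3}$. But $\det m_t=a$, a contradiction.

Our last result complements [EO08, Theorem 5.1], which treats one action on each of the superalgebras $G(3)$ and $F(4)$.

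**Corollary 9.** *Let $k$ be algebraically closed and let $\mathfrak s$ be $G(3)$ or $F(4)$. Every faithful action $\alpha$ of $\Gamma$ on $\mathfrak s$ has the form (1), with $\rho:SO_3\to\operatorname{Aut}(\mathfrak s)$ short. Its coordinate superalgebra is a twist of the unital superalgebra $B_\rho$.*

*Proof.* We have $\mathfrak s_{\bar0}=\operatorname{Lie}(H\times SL_2)$ with $H=G_2$ or $\mathrm{Spin}_7$, and $H\times SL_2$ acts on $\mathfrak s$ by automorphisms. The odd part is the irreducible module $P\otimes k^2$, where $\dim P=7$ or $8$. By Schur's lemma, an automorphism trivial on $\mathfrak s_{\bar0}$ is the identity or the parity automorphism. Both are central in $\operatorname{Aut}(\mathfrak s)$.

Apply Theorem 1 to each of the two simple ideals of $\mathfrak s_{\bar0}$, taking the trivial homomorphism on an ideal where $V$ acts trivially. Lift the resulting pair to $\tilde r:SL_2\to H\times SL_2\to\operatorname{Aut}(\mathfrak s)$. This map is $\Gamma$-equivariant up to the parity automorphism. It is therefore equivariant, since $SL_2$ is connected.

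As in Proposition 6, $x\mapsto\tilde r(x)^{-1}\alpha(q(x))$ is a $\varphi$-invariant homomorphism from $Q$ to a central subgroup, so it is trivial. Thus $\tilde r=\rho\circ q$ with $\rho|_V=\alpha|_V$, which gives (1).

The weights of $\tilde r$ on $k^2$ are at most $1$ in absolute value, and those on $P$ are at most $4$. For $G_2$ this holds because the nonzero weights of $P$ are roots. For $\mathrm{Spin}_7$ the weights are $\frac12(\pm a\pm b\pm c)$ with $a\ge b\ge c\ge0$ and $a+b\le4$. So all weights on $\mathfrak s$ are even and lie in $[-5,5]$, and $\rho$ is short.

The verification in [EO08, Theorem 7.5] that $B_\rho$ is unital uses only the action of $\mathfrak{so}_3$ on $W$ and $W_5$. It applies unchanged. ∎
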